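\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bigabs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\mid}{\::\:}
\newcommand{\goesun}{\xrightarrow{\mathrm{un}}}
\newcommand{\goesnorm}{\xrightarrow{\norm{\cdot}}}
\DeclareMathOperator{\Span}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Un-compactness of the unit ball]
{Un-compactness of the Unit Ball\\ of a Banach Lattice: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kandi\'c, Marabeh, and Troitsky proved that the closed unit ball of
  a Banach lattice $X$ is compact in the unbounded norm topology iff
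  it is sequentially compact in this topology iff $X$ is an atomic
  KB-space. We give a short direct proof. Beyond elementary lattice
  calculus, it uses only the Hahn--Banach, Krein--Milman, and Tikhonov
  theorems. We also give short proofs of the four other principal
  results of their paper, which concern completeness, strong units,
  metrizability, and local convexity.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $X$ be a real Banach lattice with closed unit ball $B_X$. A net
$(x_\alpha)$ in $X$ \term{un-converges} to $x$, written
$x_\alpha\goesun x$, when $\abs{x_\alpha-x}\wedge u\goesnorm 0$ for
all $u\in X_+$. This is the convergence of the \term{un-topology}, a
Hausdorff linear topology, weaker than or equal to the norm topology,
in which the sets
\begin{displaymath}
  V_{\varepsilon,u}=
  \bigl\{x\in X\mid\bignorm{\abs{x}\wedge u}<\varepsilon\bigr\},
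  \qquad\varepsilon>0,\ u\in X_+,
\end{displaymath}
form a base at zero. These notions come from \cite{Tro04,DOT17}.

Kandi\'c, Marabeh, and Troitsky \cite{KMT17} matched five properties
of un-topology with order properties of $X$. The last of these
results, Theorem~7.5, draws on most of the theory developed before it,
and we regard it as their main theorem: \emph{un-compactness and
sequential un-compactness of $B_X$ are each equivalent to $X$ being an
atomic KB-space.} In one direction, their proof first shows that the
ball of a KB-space is un-complete. That step uses a decomposition into
bands with weak units, a representation of these bands in $L_1(\mu)$,
and a theorem of Gao and Xanthos \cite{GX14} on unbounded order
convergence. Compactness is then localized to bands, and sequential
compactness is deduced from a metrizability theorem. In the other
direction, atomicity comes from quoting the characterization of Banach
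lattices with compact order intervals, which goes back to Walsh
\cite{Wal68}; see \cite[Theorem~6.1]{Wnuk99}. The extension to
multi-normed lattices in \cite{DEM18} also proceeds through
completeness and localization. For unbounded topologies on locally
solid lattices, see \cite{Tay19,KT18}.

The proof in Section~\ref{sec:compact} uses none of these results. It
has two short steps. An extreme point of a finite-codimensional
section of an order interval produces an atom. Conversely, in an
atomic KB-space the required un-limit can be written down as the sum
of a series. Sections~\ref{sec:complete}--\ref{sec:convex} treat the
other four results and are not needed for the main theorem. No result
of \cite{KMT17} is assumed anywhere.

Our terminology is that of \cite{AB06}, and $I_v$ denotes the ideal
generated by $v$. Recall that $X$ is a \term{KB-space} if increasing
norm bounded sequences in $X_+$ converge in norm. The same then holds
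for nets, because an increasing net that is not Cauchy contains an
increasing sequence that is not Cauchy. The rest of this section
consists of standard facts, with proofs for completeness.

\begin{lemma}\label{basic}
  \begin{enumerate}
  \item\label{basic-int} Order intervals are un-closed, and on each of
    them the un-topology is the norm topology.
  \item\label{basic-mon} An increasing sequence with an un-cluster
    point $x$ converges to $x$ in norm.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{basic-int} If $y\ge 0$ then $\abs{y-x}\wedge x^-=x^-$. Hence
  $X_+$ is un-closed, and so is every order interval. For
  $x,y\in[v,w]$ we have $\abs{x-y}\wedge(w-v)=\abs{x-y}$.

  \eqref{basic-mon} The un-closed set $x_n+X_+$ contains a tail of the
  sequence $(x_n)$, so $x\ge x_n$ for all $n$. By \eqref{basic-int}
  for $[x_1,x]$, the decreasing sequence $\norm{x-x_n}$ clusters at
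  zero.
\end{proof}

A vector $a>0$ is an \term{atom} if $[0,a]$ consists of multiples of
$a$. The lattice $X$ is \term{atomic} if its atoms generate $X$ as a
band, that is, if only $0$ is disjoint from all of them. Equivalently,
every $u>0$ dominates an atom.

\begin{lemma}\label{split}
  If $v>0$ dominates no atom then $[0,v]$ contains an infinite
  disjoint sequence of non-zero vectors. In particular,
  $\dim I_v=\infty$.
\end{lemma}

\begin{proof}
  Take $x\in[0,v]$ which is not a multiple of $v$. The conditions
  $tv\le x$ and $tv\ge x$ define disjoint non-empty closed subsets of
  $[0,1]$, so some $t\in[0,1]$ satisfies neither. Then $(x-tv)^+$ and
  $(x-tv)^-$ are disjoint non-zero vectors in $[0,v]$. Keep the first
  and repeat the argument with the second.
\end{proof}

Let $A$ be the set of all atoms of norm one. Distinct members of $A$
are disjoint, since their infimum is a multiple of both. For $a\in A$
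and $x\ge 0$, let $t$ be the largest scalar with $ta\le x$. Then
$(x-ta)\wedge a$ is a multiple of $a$, and it is zero by maximality
of $t$. Thus $X=\Span a\oplus\{a\}^d$, and we write $f_a(x)a$ for the
band projection of $x$ onto $\Span a$. The \term{coordinate
functionals} $f_a$ have norm one, and they separate points when $X$ is
atomic.

The letter $F$ will range over the finite subsets of $A$, directed by
inclusion. The band projection onto $\Span F$ is
$P_Fx=\sum_{a\in F}f_a(x)a$. Since $P_F$ and $I-P_F$ are positive, we
have $\abs{x}\wedge u\le P_F\abs{x}+(I-P_F)u$, and therefore
\begin{equation}\label{coord}
  \bignorm{\abs{x}\wedge u}\le\sum_{a\in F}\abs{f_a(x)}+\norm{u-P_Fu}
  \qquad(x\in X,\ u\in X_+).
\end{equation}

\section{Un-compactness of the unit ball}\label{sec:compact}

We need one lemma for each direction. The first is the part of Walsh's
theorem that produces atoms. Its proof adapts the extreme point
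argument from Lindenstrauss's proof of Lyapunov's convexity theorem
\cite{Lin66}. It should be compared with the work of Lipecki
\cite{Lip20,Lip22}, who describes atomicity and compactness through
the extreme points of order intervals.

\begin{lemma}\label{atom}
  If $u>0$ and $[-u,u]$ is norm compact then $u$ dominates an atom.
\end{lemma}

\begin{proof}
  The set $S=\{x\in X\mid\abs{x}=u\}$ is compact and $0\notin S$. By
  the Hahn--Banach theorem, the open sets $\{g\ne 0\}$ with $g\in X^*$
  cover $S$. Hence there are $g_1,\dots,g_n\in X^*$ such that
  $Y=\bigcap_{i=1}^n\ker g_i$ does not meet $S$.

  By the Krein--Milman theorem, the non-empty compact convex set
  $K=Y\cap[-u,u]$ has an extreme point $x$. Put $v=u-\abs{x}$. Since
  $x\notin S$, we have $0<v\le u$. If $h\in Y$ and $\abs{h}\le v$ then
  $x\pm h\in K$, so $h=0$. It follows that $I_v\cap Y=\{0\}$, whence
  $\dim I_v\le n$. By Lemma~\ref{split}, $v$ dominates an atom.
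\end{proof}

It is shown in \cite[Corollary~4.14]{KMT17}, by an estimate like
\eqref{coord}, that un-convergence in an atomic order continuous
Banach lattice is coordinate-wise. The second lemma also constructs
the limit, and this is what makes a completeness theorem unnecessary.

\begin{lemma}\label{limit}
  Let $X$ be an atomic KB-space.
  \begin{enumerate}
  \item\label{limit-exp} $P_Fx\goesnorm x$ for every $x\in X$.
  \item\label{limit-net} If $(x_\alpha)$ is a net in $B_X$ and
    $\lim_\alpha f_a(x_\alpha)$ exists for every $a\in A$, then
    $(x_\alpha)$ un-converges to a vector in $B_X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $(c_a)_{a\in A}$ are scalars whose sums
  $s_F=\sum_{a\in F}c_aa$ are norm bounded. The two nets
  $s_F^\pm=\sum_{a\in F}c_a^\pm a$ are increasing and norm bounded.
  Hence $(s_F)$ converges in norm to some $s$, and $f_a(s)=c_a$ for
  all $a\in A$.

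  \eqref{limit-exp} Take $c_a=f_a(x)$. Then $s_F=P_Fx$ has norm at
  most $\norm{x}$, and $s=x$ because the $f_a$ separate points.

  \eqref{limit-net} Take $c_a=\lim_\alpha f_a(x_\alpha)$. Then
  $s_F=\lim_\alpha P_Fx_\alpha\in B_X$, so $s\in B_X$. For $u\in X_+$
  and every $F$, \eqref{coord} gives
  \begin{displaymath}
    \limsup_\alpha\bignorm{\abs{x_\alpha-s}\wedge u}\le\norm{u-P_Fu}.
  \end{displaymath}
  By \eqref{limit-exp}, the right side can be made arbitrarily small.
\end{proof}

\begin{theorem}[{\cite[Theorem~7.5]{KMT17}}]\label{main}
  The following conditions on a Banach lattice $X$ are equivalent.
  \begin{enumerate}
  \item\label{main-c} $B_X$ is un-compact;
  \item\label{main-s} $B_X$ is sequentially un-compact;
  \item\label{main-kb} $X$ is an atomic KB-space.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume \eqref{main-c} or \eqref{main-s}. Every sequence in $B_X$
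  then has an un-cluster point, so $X$ is a KB-space by
  Lemma~\ref{basic}\eqref{basic-mon}. Let $0<u\in B_X$. By
  Lemma~\ref{basic}\eqref{basic-int}, the interval
  $[-u,u]\subseteq B_X$ is compact or sequentially compact in norm,
  and in a metric space these are the same. By Lemma~\ref{atom}, $u$
  dominates an atom. This proves \eqref{main-kb}.

  Assume \eqref{main-kb}. By Tikhonov's theorem, $[-1,1]^A$ is
  compact, so every net in $B_X$ has a subnet along which all
  coordinates converge. Now Lemma~\ref{limit}\eqref{limit-net} gives
  \eqref{main-c}. Since $\abs{f_a(x)}\le\norm{x-P_Fx}$ for
  $a\notin F$, Lemma~\ref{limit}\eqref{limit-exp} shows that each
  vector has only countably many non-zero coordinates. By a diagonal
  argument, every sequence in $B_X$ therefore has a subsequence along
  which all coordinates converge, and
  Lemma~\ref{limit}\eqref{limit-net} gives \eqref{main-s}.
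\end{proof}

\section{Un-completeness of the unit ball}\label{sec:complete}

This section and the next rest on one inequality. Its first form is
used in the proof of \cite[Lemma~2.1]{KMT17}.

\begin{lemma}\label{ineq}
  For $x,u\in X_+$, $\lambda\ge 0$, and $n\in\mathbb N$,
  \begin{displaymath}
    \bigl(\lambda(x-u)^+\bigr)\wedge u\le x
    \qquad\text{and}\qquad
    (x-nu)^+\wedge u\le\tfrac1nx.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Put $z=\bigl(\lambda(x-u)^+\bigr)\wedge u$. Then $(z-x)^+$ lies
  below both of the disjoint vectors $\lambda(x-u)^+$ and $(u-x)^+$,
  so it is zero. For the second inequality, replace $x$ by $\frac1nx$
  and take $\lambda=n$.
\end{proof}

Recall Nakano's theorem \cite[Theorem~4.9]{AB06}: in an order
continuous Banach lattice, increasing order bounded sequences, and
hence nets, converge in norm. Applied to partial sums, it shows that
order bounded positive disjoint sequences in such a lattice are norm
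null.

The first half of the next proof is a norm version of the truncation
argument of \cite[Theorem~4.7]{GX14} and
\cite[Proposition~3.1]{GLX18}; see also \cite{DEM18}. In the second
half, Lemma~\ref{ineq} replaces the lattice copy of $c_0$ used in
\cite{KMT17}. The Cauchy property obtained in that half also follows
from \cite[Proposition~3.2]{Tay18}, which is proved by way of the
universal completion.

\begin{theorem}[{\cite[Theorem~6.4]{KMT17}}]
  For order continuous $X$, un-completeness of $B_X$ is equivalent to
  $X$ being a KB-space.
\end{theorem}

\begin{proof}
  Let $X$ be a KB-space and $(x_\alpha)$ an un-Cauchy net in $B_X$.
  The inequality $\abs{x}\le\abs{y}+\abs{y-x}\wedge\abs{x}$ shows that
  $B_X$ is un-closed, so it is enough to find an un-limit in $X$. As
  $\abs{x^\pm-y^\pm}\le\abs{x-y}$, we may assume that
  $x_\alpha\ge 0$. For $u\in X_+$ we have
  \begin{displaymath}
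    \abs{x_\alpha\wedge u-x_\beta\wedge u}
    \le\abs{x_\alpha-x_\beta}\wedge u,
  \end{displaymath}
  so $x_\alpha\wedge u$ converges in norm to some $y_u\in B_X$. The
  net $(y_u)_{u\in X_+}$ is positive and increasing, so it has a norm
  limit $y\ge 0$. Since $y_v\wedge u=y_u$ for $v\ge u$, we get
  $y\wedge u=y_u$ for all $u\in X_+$. In particular, $y_{y+u}=y$, and
  so
  \begin{displaymath}
    \abs{x_\alpha-y}\wedge u\le\bigabs{(x_\alpha-y)\wedge u}
    =\bigabs{x_\alpha\wedge(y+u)-y}\goesnorm 0.
  \end{displaymath}

  Conversely, let $B_X$ be un-complete and let $(x_n)$ be an
  increasing sequence in $B_X\cap X_+$. Fix $u\in X_+$ and
  $k\in\mathbb N$. Writing $x_m=x_m\wedge ku+(x_m-ku)^+$ and using
  Lemma~\ref{ineq}, we get
  \begin{displaymath}
    0\le(x_m-x_n)\wedge u\le(x_m\wedge ku-x_n\wedge ku)+\tfrac1kx_m
    \qquad(m\ge n).
  \end{displaymath}
  By Nakano's theorem, the right side has norm less than $\frac2k$ for
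  all large $n$. Thus $(x_n)$ is un-Cauchy, hence un-convergent, hence
  norm convergent by Lemma~\ref{basic}\eqref{basic-mon}.
\end{proof}

\section{Strong units and metrizability}\label{sec:units}

A vector $e\in X_+$ is a \term{strong unit} if $I_e=X$. It is a
\term{quasi-interior point} if $(x-ne)^+\goesnorm 0$ for all
$x\in X_+$. The next two proofs follow the outline of those in
\cite{KMT17}, but need neither $C(K)$-representations nor Urysohn's
lemma.

\begin{theorem}[{\cite[Theorem~2.3]{KMT17}}]
  The un-topology and the norm topology of $X$ coincide iff $X$ has a
  strong unit.
\end{theorem}

\begin{proof}
  If they coincide then some $V_{\varepsilon,u}$ lies in $B_X$. Let
  $x\ge 0$ and $\norm{x}<\varepsilon$. By Lemma~\ref{ineq},
  $\lambda(x-u)^+\in V_{\varepsilon,u}\subseteq B_X$ for all
  $\lambda\ge 0$, so $x\le u$. Hence $u$ is a strong unit.

  Let $e$ be a strong unit. The closed convex symmetric sets
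  $[-ne,ne]$ cover $X$, so by Baire's theorem one of them is a norm
  neighborhood of zero. Thus $B_X\subseteq[-u,u]$ for some $u$. If
  $0<\varepsilon\le 1$ and $\norm{x}\ge\varepsilon$ then
  $\abs{x}\wedge u\ge\varepsilon\abs{x}/\norm{x}$, so
  $x\notin V_{\varepsilon,u}$. Hence
  $V_{\varepsilon,u}\subseteq\varepsilon B_X$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{KMT17}}]
  For every quasi-interior point $e$, the formula
  $d(x,y)=\bignorm{\abs{x-y}\wedge e}$ defines a metric inducing the
  un-topology. Conversely, if the un-topology is metrizable then $X$
  has a quasi-interior point.
\end{theorem}

\begin{proof}
  The map $x\mapsto\abs{x}\wedge e$ is subadditive, so $d$ is a
  pseudometric. Un-convergence clearly implies $d$-convergence, and
  the reverse implication follows from
  \begin{displaymath}
    \abs{x}\wedge u\le n\bigl(\abs{x}\wedge e\bigr)+(u-ne)^+.
  \end{displaymath}
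  As the un-topology is Hausdorff, $d$ is a metric.

  Conversely, let $(V_{\varepsilon_k,u_k})$ be a countable base at
  zero. Put $M_k=2^k(1+\norm{u_k})$ and $e=\sum_ku_k/M_k$. For
  $x\in X_+$ and $z_n=(x-ne)^+$, Lemma~\ref{ineq} gives
  \begin{displaymath}
    z_n\wedge u_k\le M_k(z_n\wedge e)\le\tfrac{M_k}{n}x
  \end{displaymath}
  for all $k$ and $n$. Hence $z_n\goesun 0$. Since $z_n\in[0,x]$, it
  follows that $z_n\goesnorm 0$.
\end{proof}

\section{Local convexity}\label{sec:convex}

In \cite{KMT17}, the necessity of atomicity in the following theorem
is proved in an $L_1$-representation. A maximality argument can be
used instead.

\begin{theorem}[{\cite[Theorem~5.2]{KMT17}}]
  For order continuous $X$, local convexity of the un-topology is
  equivalent to $X$ being atomic.
\end{theorem}

\begin{proof}
  Let $X$ be atomic and $u\in X_+$. By Nakano's theorem, $(P_Fu)$
  converges in norm. The limit has the same coordinates as $u$, so it
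  equals $u$. By \eqref{coord}, coordinate-wise convergence implies
  un-convergence. The converse holds because
  $\bignorm{\abs{x}\wedge a}=\min\{\abs{f_a(x)},1\}$ for $a\in A$.
  Hence the seminorms $\abs{f_a(\cdot)}$ generate the un-topology.

  Now let the un-topology be locally convex and let $u>0$. Choose an
  un-continuous seminorm $q$ with $q(u)>0$. The set
  $Z=\{x\in[0,u]\mid q(x)=0\}$ is norm closed and contains $0$. By
  Nakano's theorem, each non-empty chain in $Z$, viewed as an
  increasing net, converges to an upper bound in $Z$. By Zorn's lemma,
  $Z$ has a maximal element $s$. Put $v=u-s$, so that $0<v\le u$. If
  $0<z\le v$ then $q(z)>0$, since otherwise $s+z\in Z$.

  If $v$ dominated no atom, Lemma~\ref{split} and rescaling would give
  a positive disjoint sequence $(z_n)$ with $q(z_n)=1$. For each
  $w\in X_+$, the sequence $(z_n\wedge w)$ is disjoint and order
  bounded, hence norm null. So $z_n\goesun 0$, contrary to the
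  un-continuity of $q$. Therefore $u$ dominates an atom.
\end{proof}

\subsection*{Further remarks.}
All five theorems are due to Kandi\'c, Marabeh, and Troitsky; the
contribution here lies only in the shorter proofs. The papers
\cite{Lip20,Lip22} are cited on the basis of their abstracts, and we
have not compared Lemma~\ref{atom} with the proofs in them or in
\cite{Wal68,Wnuk99}. We therefore claim no priority for applying
Lindenstrauss's argument to order intervals.

\end{document}
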